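\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\kd}{\mathcal D}
\newcommand{\kp}{\mathcal P}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Supp}{Supp}

\title{The fundamental groups of stable Godeaux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29, 14J10, 14F35}
\keywords{stable surface, Godeaux surface, fundamental group}

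\begin{document}
\begin{abstract}
We show that exactly ten groups occur as fundamental groups of stable Godeaux surfaces with worse than canonical singularities and arbitrary Cartier index. Three of them are infinite.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{stable Godeaux surface} is a connected complex projective surface $X$ with semi-log-canonical singularities and ample canonical class such that $K_X^2=1$ and $h^1(\OO_X)=h^2(\OO_X)=0$. When the singularities are canonical, Miyaoka and Reid proved that $\pi_1^{\alg}(X)$ is cyclic of order at most $5$ \cite{Miy,Reid}. Franciosi, Pardini and Rollenske \cite{FPR} classified the Gorenstein surfaces with worse singularities and deduced that their topological fundamental groups are again the cyclic groups of order at most $5$. Work on other questions has concentrated on smoothings of Gorenstein surfaces \cite{Rol,FFP} and on normal degenerations of smooth ones \cite{Kaz,SU,DRU}.

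Here we determine the fundamental groups without the Gorenstein hypothesis. We do not assume that $X$ is normal, irreducible or smoothable. Our main result, Theorem \ref{thm: main}, says that \emph{the fundamental groups of stable Godeaux surfaces with worse than canonical singularities are exactly the seven abelian groups of order at most $6$ and the three free products}
\[\IZ/2*\IZ/2,\qquad \IZ/2*\IZ/3,\qquad \IZ/2*\IZ/2*\IZ/2.\]
The bound $|\pi_1(X)|\le 5$ holds for all irreducible $X$, a class that contains the Gorenstein and the normal surfaces. Cyclicity already fails for a normal surface with one singular point. As an application we find three irreducible components of the moduli space that contain no Gorenstein surface. Table \ref{tab: list} gives an overview. For surfaces with canonical singularities we prove nothing new.

\begin{table}[ht]
\caption{Fundamental groups of non-canonical stable Godeaux surfaces}\label{tab: list}
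\begin{tabular}{lccl}
\toprule
$\pi_1(X)$ & can be Gorenstein & can be irreducible & example\\
\midrule
$1,\ \IZ/2,\ \IZ/3,\ \IZ/4$ & yes & yes & \cite[\S 3.4]{FPR}\\
$\IZ/5$ & always is & always is & \cite[\S 3.4]{FPR}\\
\midrule
$(\IZ/2)^2$ & no & yes & Section \ref{sect: normal example}\\
$\IZ/6$ & no & no & Section \ref{sect: reducible examples}\\
\midrule
$\IZ/2*\IZ/2$ & no & no & Section \ref{sect: reducible examples}\\
$\IZ/2*\IZ/3$ & no & no & Section \ref{sect: reducible examples}\\
$\IZ/2*\IZ/2*\IZ/2$ & no & no & Section \ref{sect: reducible examples}\\
\bottomrule
\end{tabular}
\end{table}

Since $X$ may have many components of small volume, we do not try to list the surfaces. In Section \ref{sect: decomposition} we cut $X$ along rational double curves, which splits $\pi_1(X)$ as a free product. In Sections \ref{sect: volumes} and \ref{sect: groups} we determine the possible factors and show that each non-trivial one uses up a definite part of $K_X^2=1$. The examples are constructed in Section \ref{sect: examples}, and the main theorem is stated and proved in Section \ref{sect: conclusions}.

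Several tools come from the study of log surfaces of small volume. The use of a semistable part $B$ of the boundary, and the division into cases by the Kodaira dimension of $K+B$, follow W.~Liu \cite{Liu}. The estimate in Lemma \ref{lem: fibred volume}\,(i) is of the kind used in \cite{TZ,Liu}. Weighted blow-ups of nodes of the boundary were used to construct surfaces of small volume by Alexeev and Liu \cite{AL}. The numerical type of our surface with group $(\IZ/2)^2$ appears in the work of Kazanova \cite[proof of Thm.~2.3, case (f)]{Kaz}, who discards it because it cannot be smoothed; our equations are a variant of hers for $\IZ/4$.

\section{Decomposing a stable Godeaux surface}\label{sect: decomposition}

\subsection{Resolution and glueing}\label{sect: setup}
Let $X$ be a stable Godeaux surface, $\bar X$ its normalisation, $D\subset X$ the non-normal locus and $\bar D\subset\bar X$ its preimage. By Koll\'ar's glueing theorem \cite[Thm.~5.13]{Kol}, a stable surface is the same thing as a triple $(\bar X,\bar D,\tau)$, where $(\bar X,\bar D)$ is a projective log canonical pair with $K_{\bar X}+\bar D$ ample, and $\tau$ is a generically free involution of the normalisation $\bar D^\nu$ that preserves the different. The space $X$ is the quotient of $\bar X$ by the relation generated by $\tau$. The exponential sequence and $h^1(\OO_X)=0$ show that $H_1(X,\IZ)$ is finite.

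Let $Y$ be obtained from the minimal resolution of $\bar X$ by blowing up the nodes of the strict transform of $\bar D$. We regard $\bar D^\nu$ as a curve in $Y$. Let $f\colon Y\to X$ be the natural map and write
\[L=f^*K_X=K_Y+\Delta .\]
The divisor $L$ is nef, and it has degree zero exactly on the curves contracted by $f$, which we call \emph{exceptional}. The coefficients of $\Delta$ lie in $[0,1]$, its support is nodal, and $\bar D^\nu$ has coefficient $1$. The different on a component $C$ of $\bar D^\nu$ is $(\Delta-C)|_C$. By the classification of log canonical surface singularities \cite[\S 3.3]{Kol}, the exceptional curve over a point of $\bar X$ is as follows.
\begin{itemize}
\item Over a node of $\bar D$, it is a chain of smooth rational curves of coefficient $1$ that joins the two branches.
\item Over a simple elliptic or cusp singularity, it is a smooth elliptic curve or a cycle of rational curves. It has coefficient $1$ and is disjoint from $\bar D^\nu$. (A rational curve with one node counts as a cycle.)
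\item Otherwise it is empty, or a tree of smooth rational curves of self-intersection at most $-2$ that meets $\bar D^\nu$ at most once.
\end{itemize}
If $R$ is exceptional with coefficient $b<1$ and $R^2=-n$, then $LR=0$ reads
\begin{equation}\label{eq: coefficient}
nb=n-2+(\Delta-bR)R .
\end{equation}
In particular, a component of $\Delta$ that meets a component of coefficient $1$ has coefficient at least $\frac12$.

The points of $\bar X$ over a point $x\in D$ are linked by $\tau$ into a path or a cycle. They form a cycle exactly when all of them are nodes of $\bar D$ and $\tau$ has no fixed point over $x$, that is, when $x$ is a degenerate cusp. We call the simple elliptic singularities, cusps and degenerate cusps the \emph{elliptic points} of $X$. Over every other point, the fibre of $Y/\tau\to X$ is a point or a tree of spheres.

\subsection{Clusters}
Let $\kp$ be a set of elliptic points that includes all those outside $D$. Let $\kd$ be a set of components of $D$ that includes all those meeting $\kp$. Denote by $X(\kd,\kp)$ the topological space obtained from $Y$ by glueing along $\tau$ over $\kd$ only, and collapsing $f^{-1}(x)$ for each $x\in\kp$. The points of $\bar D^\nu$ over $\kp$ are called \emph{marked}. The involution $\tau$ permutes them without fixed points.

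\begin{prop}\label{prop: clusters}
One can choose $\kd$ and $\kp$ so that:
\begin{enumerate}
\item every component of $\bar D^\nu$ that does not lie over $\kd$ is rational;
\item every rational component over $\kd$ has at least two marked points;
\item $\pi_1(X)$ is the free product of the fundamental groups of the connected components of $X(\kd,\kp)$.
\end{enumerate}
\end{prop}
\begin{proof}
Start with all components of $D$ and all elliptic points. Then $X(\kd,\kp)\to X$ collapses finitely many trees of spheres, so it induces an isomorphism on $\pi_1$. Suppose that a rational component $C$ over $\kd$ has at most one marked point.

If it has none, remove $f(C)$ from $\kd$. When $\tau C=C$ this does not change $\pi_1$, since $C$ and $C/\tau$ are spheres. When $\tau C\ne C$, the old space is obtained from the new one by identifying two disjoint spheres. This has the same effect on $\pi_1$ as attaching an arc.

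If $C$ has one marked point, lying over $x$, then $\tau C\neq C$. Remove $f(C)$ from $\kd$ and $x$ from $\kp$. In the new space, the fibre over $x$ is a chain of spheres joining $C$ to $\tau C$. Identifying $C$ with $\tau C$ adds a free generator, and collapsing the resulting cycle kills it. So $\pi_1$ does not change.

After finitely many steps (i) and (ii) hold, and (iii) holds up to an additional free factor that is a free group. This factor is trivial because $H_1(X,\IZ)$ is finite.
\end{proof}

We fix such a choice and use the following terms.
\begin{itemize}
\item A \emph{piece} is a connected component of $Y$. Its \emph{volume} is the self-intersection of $L$ on it. The volumes are positive and add up to $1$.
\item A \emph{cluster} is a connected component of $X(\kd,\kp)$. Its volume is the sum of the volumes of its pieces. Its first homology group is finite.
\item A \emph{loose curve} is a component of $\bar D^\nu$ that does not lie over $\kd$. We write $T$ for the sum of the loose curves. If there are at least two clusters, then each contains a loose curve.
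\item $B\le\Delta$ is the reduced sum of the components of $\bar D^\nu$ over $\kd$ and the exceptional curves over $\kp$.
\item A \emph{flat curve} is a component of $\bar D^\nu$ over $\kd$ that is elliptic without marked points, or rational with two marked points. The involution $\tau$ takes flat curves to flat curves.
\end{itemize}
By (ii), $K_Y+B$ has non-negative degree on every component of $B$. The degree is zero exactly on the flat and the exceptional components.

\subsection{The Gorenstein case}
We use the following result.

\begin{thm}[{\cite[Cor.~4.2 and \S 3.4]{FPR}}]\label{thm: FPR}
If $X$ is Gorenstein and has worse than canonical singularities, then $\pi_1(X)$ is cyclic of order at most $5$. All five orders occur.
\end{thm}

\begin{rem}
Two steps of the proof in the arXiv version of \cite{FPR} need a supplement, which leaves the statement unchanged.

When $\bar X$ is a del Pezzo surface of degree $1$, the curve $\bar D$ may also consist of two smooth rational curves meeting in three points. The following argument covers every $\bar D$. The surface $\bar X$ is simply connected and $(K_{\bar X}+\bar D)\bar D=2$. If $\bar D$ is irreducible, then $|\pi_1(Y/\tau)|\le 2$. Otherwise $\bar D^\nu$ has two components, each with one or three points over nodes, so $\tau$ exchanges them. Then $\pi_1(X)$ is a finite quotient of $\IZ$ by relations of length at most $3$.

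When $\bar X$ is the symmetric square of an elliptic curve $A$ and $\bar D$ is reducible, the van Kampen theorem gives the cokernel of $1-\psi$ on $H_1(A,\IZ)$, where $\psi$ is an endomorphism of degree $2$. This group need not be trivial. Its order is $3-\operatorname{tr}\psi\le5$, and it is cyclic because $\psi\not\equiv 1 \bmod 2$.
\end{rem}

\section{Volumes of the pieces}\label{sect: volumes}

\subsection{The possible cases}
In this section $Y$ denotes a single piece and $v$ its volume. Contract $(-1)$-curves disjoint from $B$ until none is left, and let $\sigma\colon Y\to S$ be the resulting morphism. We keep the letter $B$ for the image of $B$. Put
\[E=K_Y-\sigma^*K_S,\qquad N=\sigma^*(K_S+B),\qquad P=E+\Delta-B .\]
Then $K_Y+B=N+E$ and $L=N+P$. The $\IQ$-divisor $P$ satisfies $P\ge T\geq 0$, its components are smooth rational curves, and none of them lies in $B$. Thus
\begin{equation}\label{eq: volume}
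v=LN+LP\ge LN+LT .
\end{equation}

For a curve $\Sigma\subset B$, let $\ell(\Sigma)$ be the number of points in which the flat curves of $\Sigma$ meet $\Supp P$. A flat curve $C$ has $(\Delta-B)C=PC=LC>0$. Hence
\begin{equation}\label{eq: ell}
\ell(\Sigma)\ge\#\{\text{flat curves in }\Sigma\},\qquad L\Sigma\ge\tfrac12\ell(\Sigma).
\end{equation}
If $\tau$ acts on a flat elliptic curve $C$ by a translation, then $\ell(C)\ge2$, because $\tau$ preserves the different.

\begin{prop}\label{prop: cases}
One of the following holds.
\begin{enumerate}
\item $N$ is not nef, $Y$ is rational and $B=0$.
\item $N\equiv0$, $B=0$ and $S$ is an Enriques surface.
\item $N\sim0$, $Y$ is rational, and $B$ is a smooth elliptic curve or a cycle of rational curves.
\item $N\equiv\delta G$, where $\delta>0$ and $G$ is the general fibre of a fibration of $Y$.
\item $N$ is nef and big, and $X$ is irreducible and Gorenstein.
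\end{enumerate}
\end{prop}
We call the pieces in (ii), (iii) and (iv) \emph{Enriques}, \emph{anticanonical} and \emph{fibred}, respectively.
\begin{proof}
A regular $2$-form on $Y$ gives a section of $\omega_X$, so $p_g(Y)=0$. If $q(Y)>0$, the Albanese image is therefore a curve. The components of $P$ are rational, so a general Albanese fibre $F$ satisfies $NF=LF>0$.

Suppose that $K_S+B$ is not nef. A curve spanning a negative extremal ray is not contained in $B$, so the ray is $K_S$-negative. It is not spanned by a $(-1)$-curve, since that curve would be disjoint from $B$. Thus either $S=\pp^2$ and $\deg B\le2$, or $S$ is a $\pp^1$-bundle and $B$ has degree at most $1$ on the fibres. In the second case the base is rational by the first paragraph. Every smooth rational component of $B$ meets the rest of $B$ at least twice, so $B=0$ in both cases.

If $K_S+B$ is nef, it is semiample by abundance for log canonical surfaces \cite{Fuj}. If $N\equiv0$, then $q(Y)=0$ by the first paragraph. For $B=0$ this gives (ii). For $B\ne0$ the surface is rational and $B\sim-K_S$, so $B$ is connected with trivial dualising sheaf. This is (iii). If $N\not\equiv0$ and $N^2=0$, we get (iv).

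Finally, let $N^2>0$. Since $N^2$ is an integer and $1\ge v=N^2+NP+LP$, we have $v=1$ and $NP=LP=0$. So $X$ is irreducible and $P^2=0$, and the index theorem gives $P=0$. Hence $\Delta=B$. Outside $\kp$, the surface $X$ then has only canonical singularities, normal crossings and pinch points, so it is Gorenstein.
\end{proof}

\begin{lem}\label{lem: connected}
Suppose that $Y$ has a fibration with general fibre $G$ such that $N\equiv\delta G$ with $\delta\ge0$. Then $P$ has a horizontal component, and every connected component of $\Supp P$ contains one. In particular the base is $\pp^1$.
\end{lem}
\begin{proof}
We have $PG=LG>0$. Let $V$ be the part of $P$ on a connected component of $\Supp P$, and suppose that $V$ is vertical. Then $V^2=PV=LV\ge0$. By Zariski's lemma the support of $V$ is a whole fibre. It therefore meets the horizontal components of $P$, a contradiction.
\end{proof}

Call a component of $\Delta$ \emph{light} if its coefficient lies in $(0,\frac12)$, and let $H$ be the reduced sum of the other components of $\Delta$. Thus $B+T\le H$. A light curve $R$ is exceptional, disjoint from $B$, and satisfies $0\le K_YR=(N+E)R$.

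\begin{lem}\label{lem: light}
Let $N$ be nef and let $R$ be a light curve with $(K_Y+H)R\ge1$. Then $(K_Y+H)R=1$. Moreover, let $V$ be a connected component of $\overline{\Supp P\setminus R}$ that meets $R$ at a point outside $\Supp(E+H)$. Then $V$ is disjoint from $E+H$.
\end{lem}
\begin{proof}
Let $\Lambda=R_1+\dots+R_k$ be a chain of light curves with coefficients $b_i$. Adjunction gives $\sum b_iR_i\Lambda=-\sum b_iK_YR_i-b_1-b_k$. Therefore
\[0=L\Lambda\ge\sum(1-b_i)K_YR_i+\tfrac12H\Lambda-b_1-b_k>\tfrac12(K_Y+H)\Lambda-1,\]
so $(K_Y+H)\Lambda\le1$. This proves the first claim. It also shows that $K_YR'=HR'=0$ for every other light curve $R'$ joined to $R$ by a chain of light curves. If such an $R'$ is not a component of $E$, then $(N+E)R'=0$ forces $ER'=0$, so $R'$ is disjoint from $E+H$.

The component of $V$ through the given point is light and not a component of $E$, so it is disjoint from $E+H$. Its neighbours in $V$ are then also light and not components of $E$, and we conclude by induction.
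\end{proof}

\subsection{Fibred pieces}
Let $Y$ be a fibred piece. A horizontal component $R$ of $P$ is not contracted by $\sigma$, so it is a component of $\Delta-B$. We write $b$ for its coefficient and $a=NR$, which is a positive integer. Then $LN=PN=\sum ab$, summed over the horizontal components.

\begin{lem}\label{lem: fibred volume}
\begin{enumerate}
\item We have $b\ge a/(a+2)$. In particular $a\le2$ and $v\ge LN\ge\frac13$.
\item If $a=2$, then $X$ is irreducible and there are no flat or loose curves.
\item If $Y$ contains a flat or a loose curve, then $LN\ge\frac12$.
\item If $v=\frac12$, then $Y$ contains at most one flat curve.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume $b<1$. Put $c=(K_Y+B)R=a+ER\ge a$. Then $n=-R^2=c+2-BR$, and \eqref{eq: coefficient} gives $nb\ge c$. Hence $b\ge c/(c+2)\ge a/(a+2)$. Equality throughout requires $R$ to be disjoint from $E$ and from the rest of $\Delta$. The other claims follow from $1\ge v\ge LN\ge a^2/(a+2)$.

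(ii) Here all the above inequalities are equalities. So $v=1$, and $R$ is the only horizontal component. By Lemma \ref{lem: connected} we get $P=\frac12R$, which is disjoint from $B$. Hence there are no loose curves, and no flat curves by \eqref{eq: ell}.

(iii) Suppose $LN<\frac12$. Then there is only one horizontal component $R$, it is light, and $\Supp P$ is connected. Since $(K_Y+H)R=a+ER+HR$, Lemma \ref{lem: light} shows that $R$ is disjoint from $E+H$, and then that all of $\Supp P$ is. So there are no loose or flat curves.

(iv) If there is a flat curve, then $LN=\frac12$ and $LP=0$ by (iii) and \eqref{eq: volume}. So there is one horizontal component, it has coefficient $\frac12$, and $\Supp P$ is connected and exceptional. Thus $\Supp P$ lies over a single point of $\bar X$, which is not a node of $\bar D$. It therefore meets $\bar D^\nu$ at most once, and we apply \eqref{eq: ell}.
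\end{proof}

Since $(K_Y+B)G=0$, either $G$ is elliptic and $B$ is vertical, or $G$ is rational and $BG=2$. In the elliptic case let $B_1,\dots,B_k$ be the connected components of $B$. The divisor $K_Y+B$ is numerically trivial on each $B_j$, so $B_j$ is a smooth elliptic curve or a cycle. Hence the $B_j$ lie in distinct fibres, of Kodaira types ${}_{m_j}I_{r_j}$. The image of $B_j$ in the relatively minimal model $Y_0$ is the whole reduced fibre. Pushing $N$ forward to $Y_0$ and pulling back, we get
\begin{equation}\label{eq: N}
N\equiv K_{Y_0}+\sum_{j=1}^k\frac1{m_j}G ,
\end{equation}
where we omit the pull-back from the notation. Each class $\frac1{m_j}G-B_j$ is numerically equivalent to an effective divisor.

\begin{lem}\label{lem: fibred structure}
A fibred piece is of one of the following types.
\begin{itemize}
\item[$(E)$] $G$ is elliptic, $q(Y)=0$ and $|\pi_1(Y)|\le a+2$. If $a=1$ and $B\neq0$, there are two possibilities. Either $Y$ is simply connected, $k\le2$, and $N\equiv G$ if $k=2$; or $Y_0$ is an Enriques surface, $k=1$, $m_1=2$ and $N\equiv\frac12G$.
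\item[$(R)$] $G$ is elliptic and $Y$ is ruled over an elliptic curve $A$. The $B_j$ are \'etale covers of $A$ whose degrees add up to $a+2$. If $a=1$ and $B_j$ has degree $1$, then $N\equiv\frac1{m_j}G$.
\item[$(C)$] $G$ and $Y$ are rational, and $\delta\le a$ is an integer. The horizontal part of $B$ consists of the non-flat components of $\bar D^\nu$ in $B$. It is either two disjoint sections with $\delta+2$ marked points each, or a smooth bisection of genus $g$ with $2\delta+2-2g$ marked points. The vertical part of $B$ consists of chains, in distinct fibres, that join the marked points in pairs.
\end{itemize}
\end{lem}
\begin{proof}
Let $G$ be elliptic. Then $0\le\chi(\OO_Y)=1-q(Y)$.

Suppose $q(Y)=0$. Since $\chi(\OO_Y)>0$, the group $\pi_1(Y)$ is the orbifold fundamental group of the base \cite[Ch.~II, Thm.~2.3]{FM}. The rational curve $R$ lifts to the universal cover of $Y$ and dominates its base. So that base is $\pp^1$, and $d=|\pi_1(Y)|$ is finite. The universal cover of $Y_0$ has $\chi=d$, so its canonical divisor is $d-2$ fibres plus an effective vertical divisor. If $d\ge2$, intersecting with a lift of $R$ gives $a\ge K_{Y_0}R\ge d-2$.

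Now let $a=1$ and $k\ge1$. We have $K_{Y_0}\equiv\varepsilon G$ with $\varepsilon=-1+\sum(1-\frac1m)$, summed over the multiple fibres. By \eqref{eq: N} we get $k-1\le\delta$, and $\delta=1/(GR)\le1$. This settles the case $d=1$. If $d>1$, there are at least two multiple fibres, so $\varepsilon\ge0$. In the equation $1=\varepsilon\,GR+\sum GR/m_j$, each $GR/m_j$ is a positive integer. Thus $\varepsilon=0$, $k=1$ and $m_1=GR$. So $Y_0$ is an Enriques surface, $GR$ is even, and $m_1=2$.

Suppose $q(Y)=1$. Then $c_2(Y_0)=0$, so all fibres of $Y_0$ have smooth support. A minimal non-ruled surface with $p_g=0$ and $q=1$ is a free quotient of a product of irrational curves \cite[Thm.~VI.13]{Bea}, and so contains no rational curve. As $Y_0$ contains the image of $R$ and $K_{Y_0}^2=0$, it is a $\pp^1$-bundle over an elliptic curve, and $R$ maps to a ruling $F$. Hence $a=NF=BF-2$. If $a=1$ and $B_jF=1$, the proportional classes $N$ and $\frac1{m_j}G$ have the same degree on $F$. This gives $(R)$.

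Let $G$ be rational. The fibration has a section, so $\delta$ is an integer, and $a=\delta\,GR$. The horizontal components of $B$ are those on which $K_Y+B$ has positive degree, and adjunction gives their numbers of marked points. The part of $B$ in a fibre is a forest that meets the horizontal part at most twice. Each of its components meets the rest of $B$ at least twice, so it is empty or a chain as described.
\end{proof}

\begin{prop}\label{prop: a=2}
If $a=2$ for some horizontal component of $P$ in a fibred piece, then $X$ is irreducible and $|\pi_1(X)|\le4$.
\end{prop}
\begin{proof}
By Lemma \ref{lem: fibred volume}\,(ii), $X$ is irreducible and there are no flat or loose curves. In types $(E)$ and $(R)$ it follows that $X$ is normal. Then $\pi_1(X)$ is the quotient of $\pi_1(Y)$ by the images of the groups $\pi_1(B_j)$, and Lemma \ref{lem: fibred structure} gives the bound.

In type $(C)$, the curve $\bar D^\nu$ is the horizontal part of $B$. If $\tau$ preserves its components, then $|\pi_1(Y/\tau)|\le2$. If $\tau$ exchanges two sections, then $\pi_1(Y/\tau)=\IZ$, and each degenerate cusp imposes a relation of length at most $\delta+2\le4$. One of these relations is non-trivial because $H_1(X,\IZ)$ is finite.
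\end{proof}

\subsection{Enriques and anticanonical pieces}
The next estimate limits the number of free factors of $\pi_1(X)$.

\begin{prop}\label{prop: quarter}
\begin{enumerate}
\item An anticanonical piece with $\ell(B)\ge3$ has $v\ge\frac14$.
\item Let $Y$ be an Enriques piece, or an anticanonical piece with $\ell(B)\ge2$. If $Y$ contains a loose curve, then $v>\frac14$.
\end{enumerate}
\end{prop}
\begin{proof}
Here $P\equiv L$ is nef and big. Write $\ell=\ell(B)$.

\smallskip\noindent\textbf{Step 1.} \emph{There is a non-zero effective nef divisor $M$ with $M+T\le2P$.}

Let $Y$ be anticanonical. The divisor $E+\lceil P\rceil\sim K_Y+B+\lceil P\rceil$ cuts out $\ell\ge2$ distinct smooth points $p_1,\dots,p_\ell$ on $B$. The line bundle $\OO_B(\sum p_i)$ is globally generated and has $h^0=\ell$. Its sections lift to $Y$, because $H^1(K_Y+\lceil P\rceil)=0$ by Kawamata--Viehweg vanishing. Let $M$ be $E+\lceil P\rceil$ minus the fixed part of its linear system. Then $M$ is nef, $h^0(M)\ge\ell$ and $M|_B=\sum p_i$.

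Let $Y$ be Enriques. By the same vanishing theorem, the numerically equivalent divisors $K_Y+\lceil P\rceil$ and $E+\lceil P\rceil$ have no higher cohomology. So the first is linearly equivalent to an effective divisor. Removing the common part of that divisor and $E+\lceil P\rceil$ leaves effective divisors $M'$ and $M\le E+\lceil P\rceil$ without common components. Their difference is a non-trivial $2$-torsion class, so $M$ is non-zero and nef.

In both cases, $E+\lceil P\rceil$ and $2P-T$ have the same coefficient along every non-exceptional curve. Also $2P-T-M$ has non-positive degree on every exceptional curve. By the negativity lemma \cite[Lem.~3.39]{KM} it is effective.

\smallskip
It follows that $2v\ge LM+LT$ and $2LM\ge M^2$. Both claims hold if $LM\ge\frac12$, so assume from now on that $LM<\frac12$. Then the integers $M^2$ and $EM\le PM$ vanish. In particular $M=\sigma^*\Phi$, where $\Phi=\sigma_*M$.

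In the anticanonical case $M\sim kG$, where $G$ is the general fibre of a fibration and $k\ge\ell-1$. Since $K_YG=-BG<0$, the fibre is rational and $BG=2$. Thus $\ell=2k\ge2\ell-2$, so $\ell=2$ and $k=1$. This proves (i). In the Enriques case, the disjoint divisors $2M\sim2M'$ define a fibration, which is pulled back from an elliptic fibration of $S$.

It remains to show that in either case $Y$ contains no loose curve.

\smallskip\noindent\textbf{Step 2.} \emph{$P$ has exactly one horizontal component $R$. It is light, $RM=1$, and every loose curve lies in $\Supp M$.}

A horizontal component $R$ exists by Lemma \ref{lem: connected}. It is not a component of $E$, and its coefficient satisfies $b\,RM\le LM<\frac12$, so it is light. Since $M\le2P$, every component of $M$ lies in $E+H$. Hence $(K_Y+H)R=(E+H)R\ge1$, and \eqref{eq: coefficient} gives $b\ge\frac14$. So $R$ is unique, $RM=1$, and the support of $M$ is a single fibre.

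By Lemma \ref{lem: light}, the only point of $R$ on $E+H$ is $R\cap M$. By Lemma \ref{lem: connected}, $\Supp P$ is connected. The second part of Lemma \ref{lem: light} now shows that the components of $P$ in the other fibres are disjoint from $H$. None of them is loose.

\smallskip\noindent\textbf{Step 3.} \emph{$\Phi$ is a reduced chain of rational curves joining $p_1$ to $p_2$, or a reduced cycle of rational curves.}

In the anticanonical case, $\Phi$ is a fibre of a ruling that meets $B$ transversally at $p_1$ and $p_2$. Suppose it is reducible. Since $K_S\sim-B$, the components through $p_1$ and $p_2$ are $(-1)$-curves of multiplicity one, and the others are $(-2)$-curves. A $(-1)$-curve of multiplicity one in a fibre meets exactly one other component, which also has multiplicity one. Contracting successively from $p_1$ shows that $\Phi$ is a reduced chain.

In the Enriques case, $RM=1$ shows that $\Phi$ is a half-fibre. Its components are rational, so it is a cycle.

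\smallskip\noindent\textbf{Step 4.} \emph{$\Supp M$ contains no loose curve.}

The curve $B+\Phi+\sigma(R)$ is nodal along $\Phi$. Define $\Delta'$ by
\[K_Y+\Delta'=\sigma^*\bigl(K_S+B+\Phi+b\,\sigma(R)\bigr).\]
Near $\Phi$ we have $\sigma_*\Delta\le B+\Phi+b\,\sigma(R)$. Since $L$ is nef, the negativity lemma gives $\Delta\le\Delta'$ near $\Supp M$. A loose curve $C\subset\Supp M$ therefore has coefficient $1$ in $\Delta'$. So it is the strict transform of a component of $\Phi$, or a toric divisor over a node of $\Phi$. In either case $(\Delta'-C)|_C$ has coefficient $1$ at two points and at most $b<\frac12$ elsewhere.

The non-zero coefficients of $(\Delta-C)|_C$ are at least $\frac12$, so this divisor is supported on those two points. Then $LC=-2+\deg(\Delta-C)|_C\le0$, which is impossible because $C$ is not exceptional.
\end{proof}

\section{Computation of fundamental groups}\label{sect: groups}

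In view of Theorem \ref{thm: FPR} and Proposition \ref{prop: a=2}, we assume in this section:
\begin{itemize}
\item[$(*)$] No piece is as in Proposition \ref{prop: cases}\,(v), and $a=1$ for every horizontal component of $P$ in every fibred piece.
\end{itemize}
A piece with $B=0$ is a cluster by itself. It is rational, Enriques or of type $(E)$, so its fundamental group has order at most $3$. We assemble the other clusters in two stages.

\subsection{Blocks}
Take the fibred pieces with $B\ne0$ and glue them by $\tau$ along the horizontal components of $B$ only. We call the connected components of the result \emph{blocks}. The \emph{ends} of a block are the connected components of the image of the vertical part of $B$. Since $\tau$ acts freely on the marked points, the chains in pieces of type $(C)$ close up. So every end is a smooth elliptic curve or a cycle of rational curves.

\begin{lem}\label{lem: blocks}
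A block $U$ is of one of the following kinds.
\begin{itemize}
\item[(a)] $U$ is simply connected and has at most two ends.
\item[(b)] $\pi_1(U)=\IZ/2$, and $U$ has one end, whose fundamental group maps onto $\pi_1(U)$.
\item[(c)] $\pi_1(U)$ is $\IZ$ or $\IZ^2$. The fundamental groups of the ends embed as subgroups of finite index, and these indices add up to $3$.
\end{itemize}
Suppose that $U$ consists of one piece. Let $\Sigma$ be one of two ends in case (a), the end in case (b), or an end of index $1$ in case (c). Then
\begin{equation}\label{eq: end}
LN\ge L\Sigma\ge\tfrac12\ell(\Sigma).
\end{equation}
\end{lem}
\begin{proof}
A piece of type $(E)$ or $(R)$ is a block by itself, and all claims follow from Lemma \ref{lem: fibred structure}. For (b) we use that the K3 cover of an Enriques surface is non-trivial over a half-fibre.

A piece of type $(C)$ has $N\equiv G$. Suppose its horizontal part consists of two sections. Each has three marked points, so it is glued neither to itself nor to a bisection. Hence $U$ is a closed necklace of one or more such pieces, and $\pi_1(U)=\IZ$. In each piece three chains run from one section to the other. So the ends together wind three times around the necklace, which is (c).

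A bisection of genus $g$ has $4-2g$ marked points, joined by $2-g$ chains. If it is glued to another bisection, or to itself by an involution with fixed points, we get (a). Otherwise $g=1$ and $\tau$ is a translation that exchanges the two marked points. Then $\pi_1(U)=\IZ/2$, and the universal cover consists of two copies of the piece. The single chain lifts to a path that is not closed, so we get (b).

In type $(C)$, each end named in the last claim comes from a single chain. It therefore lies in a fibre, and $LN=LG\ge L\Sigma$.
\end{proof}

\subsection{Links}
A cluster with $B\ne0$ is obtained from blocks and anticanonical pieces by glueing the flat curves and collapsing the exceptional curves in $B$. These identifications take place on a disjoint union of elliptic curves and cycles, namely the ends and the curves $B$ of the anticanonical pieces. Up to homotopy we may instead attach the mapping cylinder of the quotient map of this union. A \emph{link} is a connected component of the union of this cylinder with the anticanonical pieces.

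The cluster is thus a graph of spaces, whose vertices are the blocks and links and whose edges are the ends. The graph is a tree, because the cluster has finite first homology. There are two sorts of links.

\smallskip\noindent\emph{Elliptic links.} An elliptic curve is collapsed to a point, mapped two-to-one onto $\pp^1$, divided by a translation of order $2$, or identified with another elliptic curve. Each curve involved is an end or lies in a simply connected anticanonical piece.

\smallskip\noindent\emph{Polygonal links.} On every flat rational curve choose an arc joining the two marked points, compatibly with $\tau$. Without changing fundamental groups, we may replace these curves by the arcs and the exceptional curves by points. A cycle becomes a circle with one edge for each flat curve. An anticanonical piece becomes a polygon bounded by that circle, and the cylinder over an end becomes an annulus with one subdivided boundary circle. The involution $\tau$ identifies the edges in pairs or folds an edge in half. The vertices are identified accordingly, and a circle without edges is collapsed. So the link becomes a compact topological surface whose boundary circles are its ends.

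We refer to the polygons and annuli as \emph{cells}, and use the following observation.
\begin{itemize}
\item[$(\dagger)$] If all cells of a link have at most two edges, and one has at most one edge, then the link is a sphere with one hole for each end.
\end{itemize}
Indeed, the cells are then strung in a row, and each is glued to the previous one along a single edge.

\smallskip
A closed surface with finite first homology is a sphere or a real projective plane. Hence a link without ends has fundamental group of order at most $2$. A link with one end will be called a \emph{cap}. Collapsing the rest of the cluster shows that a polygonal cap is a disc or a M\"obius band. So every cap is of one of two kinds.
\begin{itemize}
\item A \emph{trivial} cap is simply connected.
\item A \emph{twisted} cap is a M\"obius band, or the cylinder of the quotient of an elliptic end by a translation. Its fundamental group is free abelian and contains that of the end with index $2$.
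\end{itemize}

\subsection{The group of a cluster}
\begin{prop}\label{prop: cluster group}
Assume $(*)$ and let $Z$ be a cluster with $B\neq0$.
\begin{enumerate}
\item If $Z$ contains no block, then $|\pi_1(Z)|\le2$.
\item If $Z$ contains one block, then $|\pi_1(Z)|\le4$ or $\pi_1(Z)=\IZ/2*\IZ/2$. If the order is $4$, then $Z$ has volume at least $\frac34$. If the group is infinite, then $X$ is reducible.
\item If $Z$ contains more than one block, then it is the only cluster, $X$ has exactly two components, each of volume $\frac12$, and $\pi_1(Z)$ is cyclic of order dividing $6$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Here $Z$ is a link without ends.

(ii) Now $Z$ is a block $U$ with a cap on each end. We apply the van Kampen theorem to the three cases of Lemma \ref{lem: blocks}.

In case (a), $\pi_1(Z)$ is a free product of at most two copies of $\IZ/2$, one for each twisted cap. In case (b), it is trivial if the cap is trivial and has order $4$ if the cap is twisted.

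In case (c) some cap is trivial, since otherwise $\pi_1(Z)$ would have an infinite image in $\pi_1(U)\otimes\IQ$. If an end of index $1$ has a trivial cap, we again get a free product of at most two copies of $\IZ/2$. An end of index $3$ with a trivial cap gives $\IZ/3$. The remaining possibility is a trivial cap on an end of index $2$ and a twisted cap on an end of index $1$. It gives a group of order $4$.

\smallskip
Suppose that the order is $4$, and let $\Sigma$ be the end with the twisted cap. It contains a flat curve. By Lemma \ref{lem: fibred volume}, the volume of $U$ is at least $\frac12$, and at least $\frac12+\frac13$ if $U$ has more than one piece. If $U$ has one piece and $\ell(\Sigma)\ge2$, its volume is $1$ by \eqref{eq: end}. Otherwise $\ell(\Sigma)=1$, so $\Sigma$ is a cycle with exactly one flat curve and the cap is a M\"obius band. By $(\dagger)$ the cap contains a polygon with at least three edges. That piece has volume at least $\frac14$ by Proposition \ref{prop: quarter}\,(i). In every case $Z$ has volume at least $\frac34$.

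\smallskip
Suppose that $\pi_1(Z)=\IZ/2*\IZ/2$ and that $X$ is irreducible. Then there are two ends $\Sigma_1,\Sigma_2$ with twisted caps, and \eqref{eq: end} applies to both. There are no anticanonical pieces, so $\ell(\Sigma_i)\ge2$, by $(\dagger)$ in the polygonal case. Hence
\[1=LN+LP\ge L\Sigma_i+LP\ge1+LP .\]
So $\Supp P$ is exceptional, and it meets the flat curves of $\Sigma_1\cup\Sigma_2$ in four points, each with coefficient $\frac12$. By Lemmas \ref{lem: connected} and \ref{lem: fibred volume}\,(i), $\Supp P$ has at most three connected components. One of them meets $\bar D^\nu$ twice, so it lies over a node of $\bar D$ and has coefficient $1$. This is a contradiction.

(iii) Every block of $Z$ contains a flat curve, and so a piece of volume at least $\frac12$. Hence $Y$ has exactly two pieces, both of volume $\frac12$, and they form two blocks $U_1,U_2$. By Lemma \ref{lem: fibred volume}\,(iv) each contains exactly one flat curve, and $\tau$ exchanges these two curves. So the link between $U_1$ and $U_2$ is a cylinder, with fundamental group $\Lambda$ equal to $\IZ$ or $\IZ^2$, and all other ends are collapsed.

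Thus $\pi_1(Z)$ is the push-out of $A_1\leftarrow\Lambda\to A_2$, where $A_i$ is the quotient of $\pi_1(U_i)$ by the other ends. By Lemma \ref{lem: blocks}, each map $\Lambda\to A_i$ is either a surjection onto a group of order at most $2$, or an inclusion of index $3$ into a free abelian group. They cannot both be inclusions, since $H_1(Z,\IZ)$ is finite. So we may assume that $\Lambda\to A_1$ is surjective. Then $\pi_1(Z)$ is the quotient of $A_2$ by the image of a subgroup of index at most $2$ in $\Lambda$. It is abelian of order dividing $6$.
\end{proof}

\begin{prop}\label{prop: cluster volume}
Assume $(*)$ and let $Z$ be a cluster that contains a loose curve. If $\pi_1(Z)$ is non-trivial, then $Z$ has volume greater than $\frac14$. If $\pi_1(Z)$ has more than two elements, then $Z$ has volume greater than $\frac12$.
\end{prop}
\begin{proof}
Suppose first that $Z$ contains a fibred piece. If a loose curve lies on a fibred piece, that piece has $v\ge LN+LT>\frac12$ by Lemma \ref{lem: fibred volume}\,(iii). Otherwise $Z$ also contains a piece that is not fibred. Then some fibred piece contains a flat curve and has volume at least $\frac12$. Either way the volume of $Z$ exceeds $\frac12$.

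Now suppose that $Z$ contains no fibred piece and is not simply connected. Then $\pi_1(Z)=\IZ/2$, and there are three cases. If $Z$ is an Enriques piece, or an anticanonical piece on whose elliptic curve $\tau$ acts by a translation, then Proposition \ref{prop: quarter}\,(ii) applies. Otherwise $Z$ is a polygonal link that forms a real projective plane. If a loose curve lies on a polygon with at least two edges, Proposition \ref{prop: quarter}\,(ii) applies again. If not, $(\dagger)$ shows that a different polygon has at least three edges. This polygon alone has volume at least $\frac14$ by Proposition \ref{prop: quarter}\,(i).
\end{proof}

\section{Examples}\label{sect: examples}

\subsection{A normal surface with non-cyclic fundamental group}\label{sect: normal example}
\begin{exam}\label{ex: normal}
Let $\chi_1,\chi_2,\chi_3$ be the non-trivial characters of $(\IZ/2)^2$. Take coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ on $\pp(1,1,1,2,2,2)$, and let the group act on both $x_i$ and $y_i$ by $\chi_i$. Set
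\[\widetilde X=\{x_1^2+x_2^2+x_3^2=f_1=f_2=0\},\]
where $f_1,f_2$ are general invariant forms of degree $4$. The invariant forms include $x_i^4$ and $y_i^2$, so they have no common zero. By Bertini's theorem, $\widetilde X$ is smooth outside the plane $\{x_1=x_2=x_3=0\}$. On that plane $f_1$ and $f_2$ are general diagonal conics, which meet transversally in four points. At each of these, $\widetilde X$ is the quotient of the cone $\sum x_i^2=0$ by $\pm1$, that is, a singularity of type $\frac14(1,1)$. By adjunction $K_{\widetilde X}=\OO(1)$, so $K_{\widetilde X}^2=4$, $p_g(\widetilde X)=3$ and $q(\widetilde X)=0$.

The involution in the kernel of $\chi_1$ has fixed locus
\[\{x_2=x_3=y_2=y_3=0\}\cup\{x_1=y_2=y_3=0\}\cup\{x_1=x_2=x_3=y_1=0\}.\]
This meets $\{\sum x_i^2=0\}$ in a set of dimension $1$, which $\{f_1=f_2=0\}$ avoids. The other two involutions behave in the same way, so the action on $\widetilde X$ is free. The quotient $X$ is a normal stable Godeaux surface with one singular point, and $\pi_1(X)$ maps onto $(\IZ/2)^2$.
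\end{exam}

\subsection{Some log canonical pairs}
Consider a log canonical pair with reduced boundary, and a node of the boundary at a smooth point of the surface, with branches $C$ and $C'$. Let $m,m'$ be coprime positive integers. To \emph{break the node with orders $m$ on $C$ and $m'$ on $C'$} means to perform the weighted blow-up whose exceptional curve $E$ has $\operatorname{ord}_EC=m'$ and $\operatorname{ord}_EC'=m$, and to take the strict transform as the new boundary.

The new log canonical divisor is the pull-back of the old one minus $E$, and $E^2=-1/(mm')$. So it has positive degree on $E$, and its square drops by $1/(mm')$. The coefficient of the different drops from $1$ to $1-\frac1m$ on $C$, and from $1$ to $1-\frac1{m'}$ on $C'$.

We say that a rational boundary curve has \emph{type} $(r,s,t)$ if its different consists of three points with coefficients $1-\frac1r$, $1-\frac1s$, $1-\frac1t$. Here $\infty$ is allowed. The log canonical divisor has degree $1-\frac1r-\frac1s-\frac1t$ on such a curve, and two curves of the same type can be glued.

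\smallskip\noindent\textbf{The pair $Q$.}
On the cone $\pp(1,1,2)$ take smooth conics $C_1,C_2\in|\OO(2)|$ that meet in distinct points $p,p'$. Let $\Gamma$ be a general ruling and $t_i=\Gamma\cap C_i$. The boundary is $C_1+C_2+\Gamma$. The log canonical divisor is linearly equivalent to $\Gamma$ and has square $\frac12$. The curve $\Gamma$ has type $(2,\infty,\infty)$. We define two isomorphisms $C_1\to C_2$ by
\[\varphi_2\colon(t_1,p,p')\mapsto(t_2,p',p),\qquad \varphi_3\colon(t_1,p,p')\mapsto(p,p',t_2).\]

\smallskip\noindent\textbf{The pairs $Q_{u,n}$.}
Let $n\ge7$, and let $u\ge2$ be coprime to $3n$. In $Q$, break $t_1$ with orders $u$ on $C_1$ and $3$ on $\Gamma$, and break $t_2$ with orders $u$ on $C_2$ and $n$ on $\Gamma$. Then $\Gamma$ has type $(2,3,n)$, and $\varphi_2$ still preserves the different. The log canonical divisor is $\Gamma+(u-1)(E_1+E_2)$. It is positive on its own components, hence nef, and its square is $\frac12-\frac1{3u}-\frac1{nu}$.

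\smallskip\noindent\textbf{The pair $V$.}
On $\pp(1,2,3)$, with coordinates $x,y,z$, take as boundary the nodal curve $C=\{z^2=y^3+x^2y^2\}$ and the curve $\Gamma=\{x=0\}$. The log canonical divisor is $\Gamma$, of square $\frac16$. Break the point $C\cap\Gamma$ with orders $2$ on $C$ and $7$ on $\Gamma$. Then $\Gamma$ has type $(2,3,7)$ and the normalisation $C^\nu$ has type $(2,\infty,\infty)$. The log canonical divisor $\Gamma+E$ is nef, of square $\frac16-\frac1{14}=\frac2{21}$.

\smallskip\noindent\textbf{The pairs $W_n$.}
Let $n=3$ or $n=35$. Break all four nodes of $Q$, with the following orders.
\[
\begin{array}{c|cccc|c}
 & t_1&t_2&p&p'&\text{type}\\ \hline
C_1&2&&3&7&(2,3,7)\\
C_2&&3&2&9&(2,3,9)\\
\Gamma&n&35&&&(2,n,35)
\end{array}
\]
The square of the log canonical divisor is $\frac12-\frac1{2n}-\frac1{105}-\frac16-\frac1{63}$. This is $\frac{89}{630}$ for $n=3$ and $\frac{37}{126}$ for $n=35$.

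To check nefness, let $F$ be the ruling of the cone through $p$. The divisor $\frac13\Gamma+\frac19C_1+\frac49F$ on the cone is numerically equivalent to $\Gamma$. Its orders along the exceptional curves over $t_1,t_2,p,p'$ are
\[\tfrac23+\tfrac n9,\qquad 1,\qquad \tfrac{10}9,\qquad 1 .\]
All are at least $1$. So the new log canonical divisor is numerically equivalent to an effective divisor supported on $\Gamma$, $C_1$, $F$ and the exceptional curves. Its degree on $F$ is $\frac12-\frac13$, and its degree on the other curves is also positive. Hence it is nef.

\smallskip
We replace each of these pairs by its log canonical model. The contraction is crepant and contracts no boundary curve, so it preserves the differents and the nodes of the boundary. The resulting surfaces are rational and have rational singularities. In particular they are simply connected.

\subsection{Reducible surfaces}\label{sect: reducible examples}
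We define four surfaces. On every component $Q_{u,n}$, the curves $C_1$ and $C_2$ are glued by $\varphi_2$.
\begin{description}
\item[$X_6$] Take two copies of $Q$. Glue $C_1$ to $C_2$ by $\varphi_2$ on the first and by $\varphi_3$ on the second, and glue the two curves $\Gamma$.
\item[$X_{2,3}$] Take $Q$, $V$ and $Q_{5,7}$. On $Q$, glue $C_1$ to $C_2$ by $\varphi_3$. Glue $\Gamma\subset Q$ to the curve $C^\nu$ of $V$, and glue $\Gamma\subset V$ to $\Gamma\subset Q_{5,7}$.
\item[$X_{2,2}$] Take $W_{35}$, $Q_{2,7}$ and $Q_{8,9}$. Glue $C_1,C_2\subset W_{35}$ to the curves $\Gamma$ of $Q_{2,7}$ and $Q_{8,9}$, respectively. Glue $\Gamma\subset W_{35}$ to itself by the involution that fixes the point of order $2$ and exchanges the two points of order $35$.
\item[$X_{2,2,2}$] Take $W_3$, $Q_{2,7}$, $Q_{2,9}$ and $Q_{2,35}$. Glue $C_1,C_2,\Gamma\subset W_3$ to the curves $\Gamma$ of the other three pairs, in this order.
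\end{description}

\begin{prop}\label{prop: examples}
These are stable Godeaux surfaces, and
\begin{gather*}
\pi_1(X_6)=\IZ/6,\qquad\pi_1(X_{2,3})=\IZ/2*\IZ/3,\\
\pi_1(X_{2,2})=\IZ/2*\IZ/2,\qquad\pi_1(X_{2,2,2})=\IZ/2*\IZ/2*\IZ/2 .
\end{gather*}
\end{prop}
\begin{proof}
All the glueings preserve the different, so Koll\'ar's theorem gives stable surfaces. The values of $K_X^2$ are
\[\tfrac12+\tfrac12,\qquad \tfrac12+\tfrac2{21}+\tfrac{17}{42},\qquad \tfrac{37}{126}+\tfrac{11}{42}+\tfrac49,\qquad \tfrac{89}{630}+\tfrac{11}{42}+\tfrac5{18}+\tfrac{67}{210},\]
and each sum equals $1$.

The pieces are simply connected, and distinct pieces are glued along spheres in the pattern of a tree. The self-glueing of $\Gamma\subset W_{35}$ does not affect $\pi_1$. Hence $\pi_1(Y/\tau)$ is free, with one generator for each use of $\varphi_2$ or $\varphi_3$. By Section \ref{sect: setup}, we obtain $\pi_1(X)$ by imposing one relation for each degenerate cusp.

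For a generator $\alpha$ that comes from $\varphi_2$, the nodes $p,p'$ form a degenerate cusp, with relation $\alpha^2=1$. In $X_{2,2}$ and $X_{2,2,2}$ there are no other nodes. In $X_6$ and $X_{2,3}$ the remaining nodes form a single degenerate cusp. Its cycle runs through $t_1,p,p',t_2$ on the component glued by $\varphi_3$, and so crosses the corresponding generator $\beta$ three times in the same direction. In $X_{2,3}$ it closes up through the node of $C$, which gives $\beta^3=1$. In $X_6$ it closes up through the nodes $t_1,t_2$ of the other component, which gives $\beta^3\alpha^{\pm1}=1$. This yields the four groups.

Semi-log-canonical singularities are Du Bois \cite[Cor.~6.32]{Kol}, so the map $H^1(X,\IC)\to H^1(\OO_X)$ is surjective and $h^1(\OO_X)=0$. It remains to check that $\chi(\OO_X)=1$. Let $r$ be the number of components of $X$ and $e$ the number of pairs of curves exchanged by $\tau$. Let $c$ be the number of degenerate cusps. A degenerate cusp formed from $k$ nodes of $\bar D$ is a seminormal $k$-fold point of $D$. Therefore
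\[\chi(\OO_X)=\chi(\OO_{\bar X})+\chi(\OO_D)-\chi(\OO_{\bar D})=r-e+c .\]
The triples $(r,e,c)$ are $(2,3,2)$, $(3,4,2)$, $(3,4,2)$ and $(4,6,3)$, so $\chi(\OO_X)=1$.
\end{proof}

\section{Conclusions}\label{sect: conclusions}

\begin{thm}\label{thm: main}
A group is the fundamental group of a stable Godeaux surface $X$ with worse than canonical singularities if and only if it is isomorphic to one of
\begin{gather*}
1,\quad\IZ/2,\quad\IZ/3,\quad\IZ/4,\quad(\IZ/2)^2,\quad\IZ/5,\quad\IZ/6,\\
\IZ/2*\IZ/2,\quad\IZ/2*\IZ/3,\quad\IZ/2*\IZ/2*\IZ/2 .
\end{gather*}
Moreover:
\begin{enumerate}
\item The groups that occur for irreducible $X$ are exactly those of order at most $5$.
\item If $\pi_1(X)=\IZ/5$, then $X$ is Gorenstein and irreducible.
\item If $\pi_1(X)=\IZ/6$, then $X$ has exactly two components, each of volume $\frac12$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $(*)$ fails. Then $X$ is irreducible. Either it is Gorenstein and Theorem \ref{thm: FPR} applies, or $|\pi_1(X)|\le4$ by Proposition \ref{prop: a=2}.

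Now assume $(*)$. By Proposition \ref{prop: clusters}, $\pi_1(X)$ is the free product of the groups of the clusters. By Proposition \ref{prop: cluster group} and the remark after $(*)$, each factor has order at most $4$, or is $\IZ/6$, or is $\IZ/2*\IZ/2$. The last two require $X$ to be reducible. The factor $\IZ/6$ occurs only when there is a single cluster, and then $X$ is as in (iii). This settles the case of at most one non-trivial factor.

Suppose that at least two factors are non-trivial. Then $X$ is reducible and every cluster contains a loose curve. Propositions \ref{prop: cluster group} and \ref{prop: cluster volume} bound the volume of a cluster in terms of its group:
\[
\begin{array}{c|cccc}
\text{group}&\IZ/2&\IZ/3&\IZ/2*\IZ/2&\text{order }4\\ \hline
\text{volume}&>1/4&>1/2&>1/2&\ge3/4
\end{array}
\]
The volumes add up to $1$. So the non-trivial factors are two or three copies of $\IZ/2$, or one copy of $\IZ/2$ together with $\IZ/3$ or with $\IZ/2*\IZ/2$. This proves that $\pi_1(X)$ is in the list, as well as (ii), (iii) and the bound in (i).

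The cyclic groups of order at most $5$ occur by Theorem \ref{thm: FPR}. The surfaces there are irreducible, since each component of a Gorenstein surface has integral volume. The surface of Example \ref{ex: normal} is irreducible, so its group has order at most $5$. That group maps onto $(\IZ/2)^2$ and hence equals it. The remaining four groups occur by Proposition \ref{prop: examples}.
\end{proof}

\begin{cor}
The algebraic fundamental group of any stable Godeaux surface is the profinite completion of one of the ten groups in Theorem \ref{thm: main}.
\end{cor}
\begin{proof}
For canonical singularities this is \cite{Miy,Reid}. Otherwise apply Theorem \ref{thm: main}.
\end{proof}

The five new groups also give information about the moduli space.

\begin{cor}
\begin{enumerate}
\item If a stable Godeaux surface with worse than canonical singularities is smoothable, then its topological fundamental group is cyclic of order at most $5$.
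\item The moduli space of stable Godeaux surfaces has at least three irreducible components that contain no Gorenstein surface. The general surface in one of them is normal.
\end{enumerate}
\end{cor}
\begin{proof}
Let $X_0$ be the central fibre of a family of stable surfaces over a small disc. It is a deformation retract of the total space, so every connected finite \'etale cover of $X_0$ extends to the family. The cover is reduced, so it stays connected over the nearby fibres by semicontinuity of $h^0(\OO)$. Hence every finite quotient of $\pi_1(X_0)$ is a quotient of $\pi_1(X_t)$; compare \cite[Prop.~4.5]{FPR} for cyclic quotients. The nearby fibres are again stable Godeaux surfaces, since $K^2$ and $\chi(\OO)$ are constant and $h^1(\OO)$ is upper semicontinuous.

Each of the five new groups maps onto $(\IZ/2)^2$ or $\IZ/6$. By \cite{Miy,Reid} and Theorem \ref{thm: FPR}, a surface with one of these groups is not a limit of Gorenstein surfaces. This proves (i). Being Gorenstein is an open condition, so no irreducible component through such a surface contains a Gorenstein surface.

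Choose irreducible components through the surface of Example \ref{ex: normal}, through $X_{2,3}$ and through $X_{2,2,2}$. The general surface in the first is normal, so its group is $(\IZ/2)^2$. In the second its group maps onto $\IZ/6$, and in the third onto $(\IZ/2)^3$. No group in Theorem \ref{thm: main} has two of these three properties, so the components are distinct.
\end{proof}

\end{document}
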